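\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Congruence defects of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every elliptic curve over $\Qb$ is covered by the modular curve of some subgroup of finite index in $\SL_2(\Z)$. Khare's congruence defect measures how far from congruence this subgroup has to be. We show that the defect is unbounded. More precisely, for each prime $p\ge5$ we give an elliptic curve over a field of degree $p$ whose defect is at least $p$.

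Khare asked whether the defect is bounded over a fixed number field $K$, as it is over $\Q$ by the modularity theorem. We do not decide this in general. We prove that the answer is negative for every $K\ne\Q$ if the noncongruence part of the covering is required to have a monodromy group of prime power order: almost all elliptic curves over $K$ have no such parametrization at all.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a subgroup of finite index in $\SL_2(\Z)$, with compact modular curve $X_\Gamma$. We say that $\Gamma$ \emph{covers} a curve $C$ over $\Qb$ if there is a nonconstant map $X_\Gamma\to C$. By Belyi's theorem \cite{Belyi}, every $C$ is covered by some $\Gamma$. By the modularity theorem \cite{BCDT}, an elliptic curve over $\Q$ is covered by a congruence subgroup.

To compare these two facts, Khare \cite{Khare} introduced the \emph{congruence defects}
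\[
\cd(\Gamma)=[\Gamma^c:\Gamma],\qquad \cd(C)=\min\{\cd(\Gamma)\mid \Gamma\text{ covers }C\},
\]
where $\Gamma^c$ is the smallest congruence subgroup containing $\Gamma$. He asked whether for each number field $K$ there is a constant $c_K$ with $\cd(E)\le c_K$ for all elliptic curves $E$ over $K$. The question is taken up again by Banwait \cite{Banwait}.

By work of Ribet \cite{Ribet} and Serre's conjecture \cite{KW}, we have $\cd(E)=1$ exactly when $E$ is isogenous to all its conjugates. We know of no earlier lower bound that goes beyond this. In particular, it seems not to have been excluded that $\cd(E)\le2$ for every elliptic curve over $\Qb$.
\smallskip

We need some terminology. The \emph{defect group} $\Delta(\Gamma)$ is the image of $\Gamma^c$ in the symmetric group of $\Gamma^c/\Gamma$. Write $G_K=\Gal(\Qb/K)$. The \emph{$\Q$-field} $K_E$ of an elliptic curve $E$ is the fixed field of the group
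\[
\{\sigma\in G_\Q\mid E^\sigma\text{ is isogenous to }E\text{ over }\Qb\}.
\]
It is a subfield of $\Q(j(E))$.

Let $p$ be an odd prime. Let $D\supseteq P$ be the decomposition group and the wild inertia group of a prime above $p$ in the Galois closure of $K/\Q$. We call $p$ \emph{obstructed} for $K$ if the square of some element of $D$ fails to centralize $P$.

Finally, fix a norm on $\mathcal O_K^2\otimes\mathbb R$. A property holds for \emph{almost all} elliptic curves over $K$ if it holds for $y^2=x^3+ax+b$ for a set of pairs $(a,b)\in\mathcal O_K^2$ of density one.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime.
\smallskip

\noindent (i) Let $E$ be an elliptic curve over $\Qb$ such that $p$ is obstructed for $K_E$. If $\Gamma$ covers $E$, then $p$ divides the order of $\Delta(\Gamma)$. Hence $\cd(E)\ge p$.
\smallskip

\noindent (ii) If $p\ge5$, the curve $y^2=x(x-1)(x-p^{2/p})$ has defect at least $p$. Thus the congruence defects of elliptic curves are unbounded.
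\smallskip

\noindent (iii) If $p\ge5$ and $3^{p-1}\not\equiv1\pmod{p^2}$, the defect of $y^2=x(x-1)(x-9^{1/p})$ lies between $p$ and $2p$.
\smallskip

\noindent (iv) If $p$ is obstructed for $K$, then almost all elliptic curves over $K$ have defect at least $p$.
\end{thm}

The second theorem applies to every number field other than $\Q$.

\begin{thm}\label{thm:power}
Let $K\neq\Q$ be a number field. For almost all elliptic curves $E$ over $K$, no subgroup $\Gamma$ covering $E$ has a defect group of prime power order. In particular $\cd(E)\ge3$ for almost all $E$.
\end{thm}

Here the prime, the exponent and the level of $\Gamma^c$ are all unrestricted.

So a constant $c_K$ cannot be chosen independently of $K$, and for $K\ne\Q$ it cannot be attained with defect groups of prime power order. These results fall short of answering Khare's question for a fixed field and arbitrary defect groups. Section \ref{s:further} indicates where the method stops.
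\smallskip

Both theorems rest on the following descent statement. Let $M=N^2$ with $N\ge5$. Then $X_1(M)$ has genus at least $2$, and we give it its usual model over $\Q$, with a rational cusp as base point. For a set $\Sigma$ of primes, let $\Pi(M,\Sigma)$ be the maximal pro-$\Sigma$ quotient of its geometric fundamental group. Let $F(M,\Sigma)$ be the fixed field of the kernel of the action of $G_\Q$ on $\Pi(M,\Sigma)$. It is a Galois extension of $\Q$.

\begin{prop}\label{prop:descent}
Suppose that $\Gamma$ covers the elliptic curve $E$, and that $\Sigma$ is a nonempty set of primes containing those that divide $|\Delta(\Gamma)|$. Then for a suitable $M$ the field $F=F(M,\Sigma)$ has the following properties.
\smallskip

\noindent (a) It contains $K_E$.
\smallskip

\noindent (b) If $E$ is defined over $F$ and has no complex multiplication, then for $\ell\in\Sigma$ every element of $G_F$ acts on $T_\ell E$ as $\pm1$.
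\end{prop}

The arguments have several precedents. Beckmann \cite{Beckmann}, following Grothendieck, showed that the field of moduli of a three point covering is unramified at primes not dividing the order of its monodromy group. Zapponi \cite{Zapponi} bounded Belyi degrees from below by primes of stable bad reduction. These results do not bound defects, since the level of $\Gamma^c$ may be divisible by any power of $p$. Wild ramification is then present, and we have to control its structure. The mechanism of Proposition \ref{prop:descent} is familiar from the study of pro-$\ell$ coverings of $\PP^1\setminus\{0,1,\infty\}$ by Anderson and Ihara \cite{AI} and by Rasmussen and Tamagawa \cite{RT}.
\smallskip

Section \ref{s:descent} proves Proposition \ref{prop:descent}. In Sections \ref{s:wild} and \ref{s:chief} we find restrictions on the fields $F(M,\Sigma)$, first local and then global. Section \ref{s:ex} computes the $\Q$-fields that we need. The theorems are proved in Sections \ref{s:proof1} and \ref{s:proof2}, and Section \ref{s:further} draws two further consequences.

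\section{Preliminaries on coverings}\label{s:descent}

We begin by removing the ramification.

\begin{lem}\label{lem:etale}
For every $\Gamma$ there are $M=N^2$ with $N\ge5$ and a connected \'etale Galois covering $Y\to X_1(M)$ over $\Qb$ such that $Y$ dominates $X_\Gamma$ and the Galois group embeds in $\Delta(\Gamma)$.
\end{lem}

\begin{proof}
Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Choose $N\ge5$ such that $\Gamma(N)\subseteq\Gamma^c$ and such that all $\SL_2(\Z)$-conjugates of $T^N$ lie in $\Gamma$. Let $\Gamma'$ be the kernel of $\Gamma(N)\to\Delta(\Gamma)$. It is contained in $\Gamma$, and it contains all conjugates of $T^N$.

The group $\Gamma(N)$ is torsion free, and each of its cusp stabilizers is generated by a conjugate of $T^N$. So $X_{\Gamma'}\to X(N)$ is \'etale and Galois, with group contained in $\Delta(\Gamma)$. The map $\tau\mapsto N\tau$ induces a morphism $X_1(N^2)\to X(N)$. Take for $Y$ a connected component of the pull-back of $X_{\Gamma'}$.
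\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Take $Y\to X=X_1(M)$ as in the lemma. It corresponds to an open normal subgroup $\Pi'$ of $\Pi=\Pi(M,\Sigma)$, and $\Pi'$ is the maximal pro-$\Sigma$ quotient of $\pi_1(Y)$.

The base point identifies $\pi_1(X_F)$ with $\pi_1(X_{\Qb})\rtimes G_F$. By the definition of $F$, this group has the direct product $\Pi\times G_F$ as a quotient. The subgroup $\Pi'\times G_F$ defines a model of $Y$ over $F$.

Let $\ell\in\Sigma$. The Tate module $T_\ell\Jac Y$ is the $\ell$-part of the abelianization of $\Pi'$, so $G_F$ acts trivially on it. Since endomorphisms of $\Jac Y$ act faithfully on the Tate module, they are all defined over $F$.

Choose a nonconstant map $\varphi\colon Y\to E$, and let $B$ be the image of the endomorphism $\varphi^*\varphi_*$ of $\Jac Y$. Then $B$ is an elliptic curve over $F$, the group $G_F$ acts trivially on $T_\ell B$, and there is an isogeny $u\colon B\to E$ over $\Qb$.

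For $\sigma\in G_F$, the conjugate $u^\sigma$ is an isogeny $B\to E^\sigma$. Hence $E^\sigma$ is isogenous to $E$, which proves (a).

In case (b), the group $\Hom(B,E)$ is infinite cyclic, so $u^\sigma=\pm u$. For $t\in T_\ell B$ we get $\sigma(u(t))=u^\sigma(\sigma t)=\pm u(t)$. As $u(T_\ell B)$ has finite index in $T_\ell E$, this proves (b).
\end{proof}

Note that the proof uses only that $E$ is dominated by an \'etale Galois covering of $X_1(M)$ whose group is a $\Sigma$-group.

From the theory of modular forms we need one fact, due to Eichler and Shimura \cite[\S\S6.6, 9.5]{DS}:
\begin{equation}\label{eq:ES}
T_\ell J_1(M)\otimes\Qb_\ell\text{ is a direct sum of two-dimensional representations of }G_\Q .
\end{equation}

\section{Wild inertia}\label{s:wild}

The aim of this section is the following result.

\begin{prop}\label{prop:wild}
Let $p$ be an odd prime and let $\Sigma$ be the set of all other primes. Then $p$ is not obstructed for any number field contained in $F(M,\Sigma)$.
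\end{prop}

Fix an embedding $\Qb\subset\Qb_p$. Let $D_p\subset G_\Q$ be the resulting decomposition group and $P_p$ its wild inertia group. Denote by $H$ the closed subgroup generated by the commutators
\[
g^2\tau g^{-2}\tau^{-1},\qquad g\in D_p,\ \tau\in P_p .
\]
It lies in $P_p$, so it is a pro-$p$ group. The groups $D_p$ and $P_p$ map onto the corresponding groups of any finite Galois extension of $\Q$. Thus $p$ is obstructed for $K$ exactly when $H$ acts nontrivially on the Galois closure of $K$.

\begin{lem}\label{lem:H}
For $\ell\ne p$, the group $H$ acts trivially on $T_\ell J_1(M)$.
\end{lem}

\begin{proof}
Let $\rho$ be one of the summands in \eqref{eq:ES}. Its image has an open pro-$\ell$ subgroup, so $\rho(P_p)$ is a finite $p$-group. As $p$ is odd, such a group has no irreducible representation of dimension $2$. Hence $\rho|_{P_p}=\chi_1\oplus\chi_2$ for two characters $\chi_i$.

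Since $P_p$ is normal in $D_p$, conjugation by $g\in D_p$ permutes $\chi_1$ and $\chi_2$. Conjugation by $g^2$ therefore fixes both. So each $\chi_i$ is trivial on the generators of $H$.
\end{proof}

The next lemma carries this from the Jacobian to the fundamental group. It is known, compare Kisin \cite{Kisin}, and we include the short deduction from Abhyankar's lemma.

\begin{lem}\label{lem:tame}
Let $L$ be a complete discretely valued field of characteristic $0$ with residue field $\overline{\F}_p$. Let $X/L$ be a smooth projective curve of genus $g\ge2$ with stable reduction and a rational base point. Then the wild inertia group $P_L$ acts trivially on the maximal prime-to-$p$ quotient $\Pi$ of $\pi_1(X_{\overline L})$.
\end{lem}

\begin{proof}
Let $R=W(\overline{\F}_p)[[t_1,\dots,t_{3g-3}]]$ be the universal deformation ring of the stable special fibre \cite{DM}. We choose the coordinates so that $t_1,\dots,t_\delta$ smooth the nodes. The universal curve is smooth and proper over
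\[
U=\Spec R[1/(t_1\cdots t_\delta)],
\]
and $X$ is its pull-back along a morphism $\Spec L\to U$.

Let $G$ be a finite group of order prime to $p$. The isomorphism classes of $G$-torsors on the geometric fibres form a finite \'etale covering of $U$ \cite[XIII, 2.9]{SGA1}.

The generic points of the divisors $t_i=0$ have residue characteristic $0$, so every finite \'etale covering of $U$ is tame along them. Abhyankar's lemma for the strictly henselian ring $R$ \cite[XIII, 5.3]{SGA1} now gives
\[
\pi_1(U)\cong\prod_{\ell\ne p}\Z_\ell^{\,\delta}.
\]
Hence $P_L$ has trivial image in $\pi_1(U)$. It therefore fixes every conjugacy class of continuous homomorphisms $\Pi\to G$.

Apply this to the projection $\Pi\to G=\Pi/\Pi'$, where $\Pi'$ is an open characteristic subgroup. It follows that $P_L$ acts on $G$ by inner automorphisms. As $P_L$ is pro-$p$ and $p\nmid|G|$, the action is trivial. The subgroups $\Pi'$ have trivial intersection, because $\Pi$ is topologically finitely generated.
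\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wild}]
Choose an odd prime $\ell\ne p$, and let $L$ be the completion of $\Q_p^{\mathrm{nr}}(J_1(M)[\ell])$. By Raynaud's criterion \cite[IX, 4.7]{SGA7}, $J_1(M)$ has semistable reduction over $L$. So $X_1(M)$ has stable reduction over $L$ \cite[Theorem 2.4]{DM}.

By Lemma \ref{lem:H}, the pro-$p$ group $H$ fixes $L$, and so $H\subseteq P_L$. By Lemma \ref{lem:tame}, it acts trivially on $\Pi(M,\Sigma)$. Thus $H$ fixes $F(M,\Sigma)$, and this field contains the Galois closure of each of its subfields.
\end{proof}

\section{Chief factors}\label{s:chief}

If $\Sigma$ consists of a single prime, there is also a global restriction.

\begin{prop}\label{prop:chief}
Let $L/\Q$ be a finite Galois extension contained in $F(M,\{\ell\})$. Then every minimal normal subgroup of $\Gal(L/\Q)$ is an $\ell$-group, or is simple (possibly of prime order), or is isomorphic to $(\Z/2)^2$.
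\end{prop}

\begin{proof}
The group $\mathcal G=\Gal(F(M,\{\ell\})/\Q)$ acts faithfully on the finitely generated pro-$\ell$ group $\Pi(M,\{\ell\})$, whose Frattini quotient is $J_1(M)[\ell]$. The automorphisms that are trivial on the Frattini quotient form a pro-$\ell$ group.

Let $\rho_1,\dots,\rho_m$ be the irreducible constituents of $J_1(M)[\ell]\otimes\overline{\F}_\ell$. By \eqref{eq:ES} and the Brauer--Nesbitt theorem, they have dimension at most $2$. Put
\[
\mathcal G_0=\mathcal G,\qquad \mathcal G_i=\ker\rho_1\cap\dots\cap\ker\rho_i .
\]
The group $\mathcal G_m$ acts unipotently on $J_1(M)[\ell]$, so it is pro-$\ell$. Moreover, $\rho_i$ identifies $\mathcal G_{i-1}/\mathcal G_i$ with a normal subgroup of $\rho_i(\mathcal G)$, compatibly with conjugation.

By the Jordan--H\"older theorem for chief series, a chief factor of a finite quotient of $\mathcal G$ is therefore an $\ell$-group or a chief factor of a finite subgroup of $\GL_2(\overline{\F}_\ell)$.

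For such a subgroup, the chief factors coming from the scalars have prime order. The others are chief factors of its image in $\PGL_2(\overline{\F}_\ell)$. By Dickson's classification \cite[II.8.27]{Huppert}, this image is one of the following:
\begin{itemize}
\item a group with a normal $\ell$-subgroup and cyclic quotient;
\item a dihedral group, $A_4$, $S_4$ or $A_5$;
\item $\PSL_2(\F_{\ell^k})$ or $\PGL_2(\F_{\ell^k})$.
\end{itemize}
In each case the chief factors are of the stated kinds.
\end{proof}

\section{Examples}\label{s:ex}

To apply these restrictions we need fields with an obstructed prime, and elliptic curves whose $\Q$-field we know.

\begin{ex}\label{ex:field}
Let $p\ge5$, and let $a\in\Q$ not be a $p$th power in $\Q_p$. Then $p$ is obstructed for $\Q(a^{1/p})$.

Indeed, $x^p-a$ is irreducible over $\Q_p$ and $[\Q_p(\zeta_p):\Q_p]=p-1$. So the decomposition group is $\F_p\rtimes\F_p^\times$. The inertia group contains the commutator subgroup $\F_p$, and hence $P=\F_p$. The square of $2\in\F_p^\times$ acts on $P$ as multiplication by $4\ne1$.
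\end{ex}

Write $E_\lambda$ for the curve $y^2=x(x-1)(x-\lambda)$. Its invariant is
\[
j=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.
\]
If $\Q(\lambda)$ has prime degree, then the $\Q$-field of $E_\lambda$ is $\Q(\lambda)$ as soon as two conjugates of $E_\lambda$ fail to be isogenous. In the next two examples we fix a valuation $v$ of $\Qb$ with $v(3)=1$.

\begin{ex}\label{ex:p2}
Let $p\ge5$ and $\lambda^p=p^2$. Then $E_\lambda$ has $\Q$-field $\Q(\lambda)$.

Modulo $3$ we have $x^p-p^2\equiv x^p-1$, which is separable. So the conjugates of $\lambda$ are $v$-units, and exactly one of them is congruent to $1$. That conjugate gives a curve with $v(j)<0$, while the others give curves with good reduction at $v$. These cannot be isogenous.
\end{ex}

\begin{ex}\label{ex:9}
Let $p\ge5$ and $\lambda^p=9$. Again $E_\lambda$ has $\Q$-field $\Q(\lambda)$.

Here $v(\lambda)=2/p$, and all conjugates have potentially multiplicative reduction at $v$. The Tate parameter $q=j^{-1}+744j^{-2}+\cdots$ satisfies
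\[
q(\lambda)=\frac{\lambda^2}{256}\,(1+\lambda+\epsilon),\qquad v(\epsilon)\ge4/p .
\]
Let $\zeta\neq1$ be a $p$th root of unity, and suppose that $E_\lambda$ and $E_{\zeta\lambda}$ are isogenous. Then a positive power of $q(\lambda)$ equals a positive power of $q(\zeta\lambda)$ \cite[Chapter IV, A.1.1]{Serre}. The two parameters have the same valuation, so
\[
\eta=\zeta^{-2}\,q(\zeta\lambda)/q(\lambda)
\]
is a root of unity. Since $\zeta-1$ is a $v$-unit, we find $v(\eta-1)=2/p$.

But a root of unity $\eta\ne1$ with $v(\eta-1)>0$ has $3$-power order, and then $v(\eta-1)=1/(2\cdot3^k)$ for some $k\ge0$. This is a contradiction.
\end{ex}

We turn to the typical curve over a given field $K$. Call a prime $r\ge5$ \emph{separating} for $E/K$ if
\begin{itemize}
\item $r$ splits completely in $K$;
\item at one prime $\mathfrak r\mid r$, the curve $E$ has multiplicative reduction and $v_{\mathfrak r}(j)=-1$;
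\item at all other primes above $r$, it has good reduction.
\end{itemize}

\begin{lem}\label{lem:sep}
(a) If $E/K$ has a separating prime, then $E$ has no complex multiplication and $K_E=K$.
\smallskip

\noindent (b) Almost all elliptic curves over $K$ have at least two separating primes.
\end{lem}

\begin{proof}
(a) The invariant $j$ is not integral, which excludes complex multiplication. Let $w$ be a place of $\Qb$ above $\mathfrak r$. As $r$ splits completely, $w$ induces different primes of $K$ through different embeddings $K\to\Qb$. So for $\sigma\notin G_K$ the curve $E^\sigma$ has good reduction at $w$, and it is not isogenous to $E$.
\smallskip

(b) Let $n=[K:\Q]$, and let $r\ge5$ split completely. The equation $4a^3+27b^2=0$ has $r$ solutions over $\F_r$, of which only $(0,0)$ is singular. Hence $4a^3+27b^2$ is a unit for a proportion $1-1/r$ of the pairs modulo $r^2$. It has valuation exactly $1$ for a proportion $(r-1)^2/r^3$. In the latter case $a$ is a unit, the reduction is multiplicative, and $j$ has valuation $-1$.

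Thus $r$ is separating whenever $(a,b)$ satisfies a congruence condition modulo $r^2$ of density
\[
\delta_r=n\,\frac{(r-1)^2}{r^3}\Bigl(1-\frac1r\Bigr)^{n-1}.
\]
Any finitely many of these conditions are independent, and $\sum_r\delta_r$ diverges by Chebotarev's theorem. So the density of the pairs satisfying fewer than two of the first $k$ conditions tends to $0$ as $k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof1}

\begin{proof}[Proof of (i)]
Suppose that $\Gamma$ covers $E$ and $p\nmid|\Delta(\Gamma)|$. Let $\Sigma$ consist of all primes other than $p$. By Proposition \ref{prop:descent}, we have $K_E\subseteq F(M,\Sigma)$ for some $M$. Since $p$ is obstructed for $K_E$, this contradicts Proposition \ref{prop:wild}.

So $p$ divides the order of $\Delta(\Gamma)$. This is a permutation group of degree $\cd(\Gamma)$, and therefore $\cd(\Gamma)\ge p$.
\end{proof}

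\begin{proof}[Proof of (ii)]
The number $p^2$ is not a $p$th power in $\Q_p$. Apply (i) together with Examples \ref{ex:field} and \ref{ex:p2}.
\end{proof}

\begin{proof}[Proof of (iii)]
The hypothesis says that $3$, and hence $9$, is not a $p$th power in $\Q_p$. So the lower bound follows from (i) and Examples \ref{ex:field} and \ref{ex:9}.

For the upper bound, recall that $\Gamma_1(6)$ is torsion free and has a Hauptmodul $t$ whose values at the cusps are $0,1,9,\infty$; see the last section of \cite{KSV} for this normalization.

Let $\lambda^p=9$. The function $x$ on $E_\lambda$ is branched over $0,1,\lambda,\infty$. Hence $t=x^p$ defines a map $E_\lambda\to X_1(6)$ of degree $2p$ that is unramified away from the cusps. So $E_\lambda\cong X_\Gamma$ for a subgroup $\Gamma$ of index $2p$ in $\Gamma_1(6)$. Since $\Gamma^c\subseteq\Gamma_1(6)$, we get $\cd(\Gamma)\le2p$.
\end{proof}

\begin{proof}[Proof of (iv)]
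By Lemma \ref{lem:sep}, we have $K_E=K$ for almost all $E/K$, and (i) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:power}}\label{s:proof2}

Let $n=[K:\Q]\ge2$. Zywina \cite{Zywina} proved that, for almost all $E/K$, the image of $G_K$ acting on $E[\ell]$ contains $\SL_2(\F_\ell)$ for every prime $\ell$. By Lemma \ref{lem:sep}, it suffices to treat a curve $E$ that has this property and has two separating primes.

Suppose that $\Gamma$ covers $E$ and that $\Delta(\Gamma)$ is an $\ell$-group. Let $L_1$ be the fixed field of the kernel of $G_K\to\PGL(E[\ell])$, and let $L$ be the Galois closure of $L_1/\Q$.

We apply Proposition \ref{prop:descent} with $\Sigma=\{\ell\}$. By part (a), the field $F=F(M,\{\ell\})$ contains $K_E=K$. By part (b), it then contains $L_1$. As $F$ is Galois over $\Q$, we obtain
\begin{equation}\label{eq:LF}
L\subseteq F(M,\{\ell\}).
\end{equation}

The groups $\PSL_2(\F_\ell)$ and $\PGL_2(\F_\ell)$ have trivial centre and a unique minimal normal subgroup, namely
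\[
S=\begin{cases}\Z/3&\text{if }\ell=2,\\ (\Z/2)^2&\text{if }\ell=3,\\ \PSL_2(\F_\ell)&\text{if }\ell\ge5.\end{cases}
\]

\begin{lem}\label{lem:Sn}
The group $\Gal(L/\Q)$ has a minimal normal subgroup isomorphic to $S^n$.
\end{lem}

\begin{proof}
Let $E_1=E,E_2,\dots,E_n$ be the conjugates of $E$ under the embeddings of $K$. Let $\widetilde K$ be the Galois closure of $K$, and put $A=\Gal(L/\widetilde K)$. The homomorphisms $\bar\rho_i\colon A\to\PGL(E_i[\ell])$ are jointly injective. Define
\[
A_i=\bigcap_{k\ne i}\ker\bar\rho_k .
\]
Then $\bar\rho_i$ is injective on $A_i$, and the $A_i$ generate their direct product. Conjugation by $\Gal(L/\Q)$ permutes the $A_i$ transitively, and $\Gal(L/K)$ normalizes $A_1$.

Choose a separating prime $r\ne\ell$, and let $I$ be the inertia group of a prime of $L$ above $\mathfrak r$. Since $r$ is unramified in $\widetilde K$, we have $I\subseteq A$. The curves $E_2,\dots,E_n$ have good reduction at this prime, so $I\subseteq A_1$. Since $v_{\mathfrak r}(j)=-1$, the theory of the Tate curve shows that $\bar\rho_1(I)$ contains a nontrivial unipotent element \cite[Chapter IV, A.1.5]{Serre}.

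The group $\bar\rho_1(A_1)$ is normalized by $\PSL_2(\F_\ell)$, and the conjugates of a nontrivial unipotent element generate $\PSL_2(\F_\ell)$. Hence $A_1$, and with it each $A_i$, is isomorphic to $\PSL_2(\F_\ell)$ or $\PGL_2(\F_\ell)$.

Let $S_i\cong S$ be the minimal normal subgroup of $A_i$. Then $W=S_1\times\dots\times S_n$ is normal in $\Gal(L/\Q)$, and we claim that it is minimal.

Let $W'\subseteq W$ be a nontrivial normal subgroup of $\Gal(L/\Q)$. Take $w\in W'$ with a component $w_i\ne1$. As $A_i$ has trivial centre, some $a\in A_i$ does not commute with $w_i$. The commutator $[a,w]=[a,w_i]$ is then a nontrivial element of $W'\cap S_i$. This intersection is normal in $A_i$, so it equals $S_i$. By transitivity, $W'=W$.
\end{proof}

For $n\ge2$, the group $S^n$ is not an $\ell$-group, is not simple, and is not isomorphic to $(\Z/2)^2$. So \eqref{eq:LF} and Lemma \ref{lem:Sn} contradict Proposition \ref{prop:chief}. This proves the first assertion of the theorem.

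The second assertion follows, because a subgroup of defect at most $2$ has a defect group of order at most $2$. \qed

\section{Further consequences}\label{s:further}

Let $c_K\le\infty$ now denote the supremum of the defects of the elliptic curves over $K$. We have $c_\Q=1$, and $c_K\ge3$ for every other $K$ by Theorem \ref{thm:power}. Theorem \ref{thm:main} gives a linear lower bound in every degree from $5$ on.

\begin{cor}
For every $n\ge5$ there is a number field $K$ of degree $n$ with $c_K>n/2$.
\end{cor}

\begin{proof}
Choose a prime $p\ge5$ with $n/2<p\le n$. By weak approximation and Krasner's lemma, there is a field $K$ of degree $n$ with
\[
K\otimes\Q_p\cong\Q_p(p^{1/p})\times\Q_p^{\,n-p}.
\]
By the local computation in Example \ref{ex:field}, the prime $p$ is obstructed for $K$. Apply Theorem \ref{thm:main} (iv).
\end{proof}

Over $\Q$, large defects already occur for hyperelliptic curves.

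\begin{cor}
For every prime $p\ge5$, the curve $C\colon y^2=x(x-1)(x^p-p^2)$, of genus $g=(p+1)/2$, has $\cd(C)\ge 2g-1$.
\end{cor}

\begin{proof}
Let $\lambda^p=p^2$. The four branch points of $E_\lambda\to\PP^1$ are among those of $C\to\PP^1$. So the normalization $C'$ of $C\times_{\PP^1}E_\lambda$ is an \'etale double covering of $C$.

Suppose that $\cd(C)<p$. By Lemma \ref{lem:etale}, $C$ is dominated by an \'etale Galois covering $Y\to X_1(M)$ of degree prime to $p$. A component of $Y\times_CC'$ is \'etale of degree at most $2$ over $Y$. Its Galois closure over $X_1(M)$ has $2$-power degree over $Y$, so it still has degree prime to $p$ over $X_1(M)$, and it dominates $E_\lambda$.

The proof of Proposition \ref{prop:descent} now places the $\Q$-field of $E_\lambda$ in $F(M,\Sigma)$, with $\Sigma$ the set of primes other than $p$. By Examples \ref{ex:field} and \ref{ex:p2}, this contradicts Proposition \ref{prop:wild}.
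\end{proof}

Two limitations keep us from deciding whether $c_K$ is finite. First, a given field has only finitely many obstructed primes, so Theorem \ref{thm:main} yields a finite lower bound for each $K$. Secondly, Proposition \ref{prop:chief} depends on the Frattini argument for pro-$\ell$ groups, and we have no substitute for it when two primes divide $|\Delta(\Gamma)|$. For a quadratic field $K$, the first case left open is $\Delta(\Gamma)\cong S_3$.

\begin{thebibliography}{99}

\bibitem{AI} G.~Anderson, Y.~Ihara, \emph{Pro-$l$ branched coverings of $\mathbf P^1$ and higher circular $l$-units}, Ann. of Math. (2) \textbf{128} (1988), 271--293.

\bibitem{Banwait} B.~S.~Banwait, \emph{Modularity over $\mathbb C$ implies modularity over $\mathbb Q$}, arXiv:2212.14412.

\bibitem{Beckmann} S.~Beckmann, \emph{Ramified primes in the field of moduli of branched coverings of curves}, J. Algebra \textbf{125} (1989), 236--255.

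\bibitem{Belyi} G.~V.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Math. USSR Izv. \textbf{14} (1980), 247--256.

\bibitem{BCDT} C.~Breuil, B.~Conrad, F.~Diamond, R.~Taylor, \emph{On the modularity of elliptic curves over $\mathbf Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{DS} F.~Diamond, J.~Shurman, \emph{A first course in modular forms}, Graduate Texts in Math. 228, Springer, 2005.

\bibitem{SGA1} A.~Grothendieck et al., \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer, 1972.

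\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Khare} C.~Khare, \emph{Belyi parametrisations of elliptic curves and congruence defects}, arXiv:math/0210391.

\bibitem{KW} C.~Khare, J.-P.~Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. \textbf{178} (2009), 485--504 and 505--586.

\bibitem{KSV} I.~Kiming, M.~Sch\"utt, H.~A.~Verrill, \emph{Lifts of projective congruence groups}, J. London Math. Soc. (2) \textbf{83} (2011), 96--120.

\bibitem{Kisin} M.~Kisin, \emph{Prime to $p$ fundamental groups, and tame Galois actions}, Ann. Inst. Fourier \textbf{50} (2000), 1099--1126.

\bibitem{RT} C.~Rasmussen, A.~Tamagawa, \emph{A finiteness conjecture on abelian varieties with constrained prime power torsion}, Math. Res. Lett. \textbf{15} (2008), 1223--1231.

\bibitem{Ribet} K.~A.~Ribet, \emph{Abelian varieties over $\mathbf Q$ and modular forms}, in: Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004, 241--261.

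\bibitem{Serre} J.-P.~Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Zapponi} L.~Zapponi, \emph{On the Belyi degree(s) of a curve defined over a number field}, arXiv:0904.0967.

\bibitem{Zywina} D.~Zywina, \emph{Elliptic curves with maximal Galois action on their torsion points}, Bull. London Math. Soc. \textbf{42} (2010), 811--826.

\end{thebibliography}

\end{document}
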